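# Completeness from Completeness: Deciding Entailment between Query Completeness Statements

Claude

*Autonomous unpublished manuscript*

## Abstract

A query is complete on an incomplete database if adding the missing facts would not change its answers. We study whether the completeness of given conjunctive queries entails the completeness of another one. This problem goes back to Motro, and Razniewski and Nutt left its decidability open. We show that it is NP-complete. We use the fact that the witnesses supplied by a completeness statement map homomorphically back into the database. This leads to proofs of completeness with at most as many steps as the query has atoms. Our main construction shows that if there is no such proof, then there is a finite counterexample. The result also covers table completeness statements, and unions of conjunctive queries in the conclusion. With inclusion dependencies the problem becomes PSpace-complete. With unions, or comparisons with a constant, in the premises it becomes undecidable.

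## 1 Introduction

Databases that are assembled from several sources, or filled in over time, usually lack some of the facts they are meant to record. Their users still need to know which answers are exhaustive. Motro [16] proposed to express such guarantees by queries: the provider declares that certain queries already return everything they would return on the full data. The basic reasoning task is to decide whether these declarations imply the same guarantee for a new query.

For conjunctive queries, Motro gave a sufficient condition based on rewriting. Razniewski and Nutt [18] named the task *QC-QC entailment*, related it to query determinacy, and left its decidability open. To our knowledge it has remained open. Determinacy of conjunctive queries has since been proved undecidable [9, 10]. The two problems differ only in that, in ours, one of the two databases being compared is contained in the other. A decision procedure must use this inclusion to get past two obstacles.

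**Termination.** A completeness statement yields facts about unknown witnesses, and these facts can trigger the statements again. The process need not stop.

**Finiteness.** If the process never proves the query complete, the counterexample it produces may be infinite. Databases are finite, and finiteness can force facts that the process never derives.

Our problem also arises in the work of Gogacz et al. on ontology focusing [7]. They treat a *closed query* as a restriction on the extensions of a database. They keep such queries closed during model surgery by making sure that the new model maps homomorphically back to the old one. We use a similar argument when the database itself is unknown. Fresh witnesses for a closed query can always be folded back, so they give no new answers over existing elements. We overcome the second obstacle by performing this folding gradually, in so many stages that a small query cannot see both ends.

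Our main contribution is that entailment between conjunctive completeness statements is NP-complete, and is the same over finite and arbitrary databases. We extend the method to inclusion dependencies. We also show that two natural extensions of the premises, unions and comparisons, are undecidable.

## 2 General Framework

We start with an example that shows what an algorithm has to discover.

### 2.1 Connections in a partial timetable

A travel agency stores some of the existing flights, written $x\to y$. Let $p_m(x,y)$ ask for pairs of cities joined by a route with exactly $m$ legs. The supplier guarantees that $p_2$ is complete: whenever a two-leg route from $x$ to $y$ exists, some such route is stored.

Then $p_3$ is complete too. Suppose that flights $a\to b\to c\to d$ exist. The guarantee for $(a,c)$ gives stored flights $a\to u\to c$. Stored flights exist, so $u\to c\to d$ is a real route. The guarantee for $(u,d)$ now gives stored flights $u\to v\to d$. Hence the route $a\to u\to v\to d$ is stored.

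Yet the answers to $p_2$ do not determine those to $p_3$. The path $a\to b\to c\to d$ has the same $p_2$-answers as the two disjoint paths $a\to u\to c$ and $b\to v\to d$.

### 2.2 What should a proof of completeness be?

The argument above assumes that the query has a match in the full data. It then adds stored witnesses until the same answer is obtained from stored facts alone. Witnesses may be added for answers that involve earlier witnesses. We shall call such an argument a *derivation*. It is not clear that derivations capture all consequences over finite databases.

**Example 1.** Suppose that $p_2$ is complete and that a flight $c\to c$ exists. Then some flight $x\to c$ is stored. For every such $x$, the route $x\to c\to c$ forces stored flights $x\to x'\to c$. A finite database therefore contains a stored cycle in which every city has a stored flight to $c$.

An infinite database need not contain such a cycle. Store $a_i\to a_{i+1}$ for $i\in\mathbb Z$, $a_i\to c$ for $i\ge0$, and $c\to a_i$ for $i\le0$. Let $c\to c$ be the only missing flight. Then $p_2$ is complete, and there is no cycle of this kind.

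So a finite counterexample will in general contain patterns that no derivation produces. We must make them too large for the query to detect.

### 2.3 What is a derivation?

We fix a countably infinite set of constants. An *instance* is a finite or infinite set of atoms $R(c_1,\dots,c_m)$ over constants. A *conjunctive query* (CQ) $q$ is a finite nonempty set of atoms over variables and constants, together with an answer tuple whose variables occur in these atoms. A *match* of $q$ in an instance $I$ is an assignment that sends the atoms of $q$ into $I$. We write $q(I)$ for the set of images of the answer tuple under matches. A UCQ is a finite union of CQs of the same arity.

**Definition 1 (Partial database).** A *partial database* is a pair $M=(I,J)$ of instances with $I\subseteq J$. The atoms of $J$ are *ideal*, and those of $I$ are also *available*. We call $M$ finite if $J$ is finite.

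**Definition 2 (Completeness statement).** For a query $Q$, we say that $(I,J)$ satisfies $\mathsf{Compl}(Q)$ if $Q(I)=Q(J)$.

A *conjunctive statement* is a pair $(\varphi,\psi)$ of CQs with the same answer tuple, consisting of distinct variables, such that every atom of $\psi$ is an atom of $\varphi$. It is satisfied by $(I,J)$ if $\varphi(J)\subseteq\psi(I)$.

For a CQ $q$, the statement $\mathsf{Compl}(q)$ is equivalent to $(q,q)$, once constants and repetitions are dropped from the answer tuple. If $\psi$ is a single atom without existential variables, we obtain the *table completeness* statements of [15, 18].

Let $\mathcal S$ be a finite set of conjunctive statements.

**Definition 3 (Patch).** A *trigger* in $M=(I,J)$ is a statement $(\varphi,\psi)\in\mathcal S$ together with a tuple $\bar b\in\varphi(J)$. Its *patch* $P$ is obtained from the atoms of $\psi$ by replacing the answer variables with $\bar b$ and the other variables with distinct fresh constants. We let $M+P=(I\cup P,J\cup P)$.

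**Definition 4 (Derivation).** Let $q$ be a disjunct of a UCQ $Q$. Replace the variables of $q$ with distinct fresh constants, obtaining an instance $G$ and an answer tuple $\bar a$. A *derivation of length $\ell$* for $q$ is a sequence $D_0,\dots,D_\ell$ such that:

1. $D_0=(\emptyset,G)$;
2. each $D_{i+1}$ is $D_i+P$ for the patch $P$ of some trigger in $D_i$.

Its *result* is $D_\ell=(I_\ell,J_\ell)$. It is *successful* if $\bar a\in Q(I_\ell)$.

### 2.4 Finding and using derivations

We write $\mathcal S\models\mathsf{Compl}(Q)$ if every partial database that satisfies $\mathcal S$ satisfies $\mathsf{Compl}(Q)$. We write $\models_{\rm fin}$ when only finite partial databases are considered. For a language $\mathcal L$ of statements, we study the following problem.

> **COMPLETENESS**$(\mathcal L)$
>
> *Input:* A finite set $\mathcal S\subseteq\mathcal L$ and a UCQ $Q$.
>
> *Question:* Does $\mathcal S\models_{\rm fin}\mathsf{Compl}(Q)$ hold?

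Successful derivations certify positive instances.

**Lemma 1.** *If every disjunct of $Q$ has a successful derivation, then $\mathcal S\models\mathsf{Compl}(Q)$.*

*Proof.* Let $(I,J)$ satisfy $\mathcal S$, and let $\bar c\in q(J)$ for a disjunct $q$. The match gives a map $h$ that sends $G$ into $J$, sends $\bar a$ to $\bar c$, and fixes the constants of $\mathcal S$ and $Q$.

We extend $h$ along the derivation, keeping ideal atoms in $J$ and available atoms in $I$. For a trigger $((\varphi,\psi),\bar b)$ we have $h(\bar b)\in\varphi(J)\subseteq\psi(I)$, so $h$ extends to send its patch into $I$. At the end we get $\bar c=h(\bar a)\in Q(I)$. Thus $Q(J)\subseteq Q(I)$, and the other inclusion holds by monotonicity. ∎

## 3 Concrete problems

We first solve the problem for conjunctive statements. We then add constraints and enrich the premises.

### 3.1 Statement and Constraint Languages

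Besides conjunctive statements, we consider premises $\mathsf{Compl}(V)$ where $V$ is a UCQ or a CQ with *comparisons*. In the latter case constants are rational numbers, and a match must also satisfy the listed conditions, such as $x\neq0$ or $x>0$.

A *tuple-generating dependency* (TGD) is a sentence $\forall\bar x\,(\alpha(\bar x)\to\beta(\bar x))$, where $\alpha$ and $\beta$ are CQs without constants. It is an *inclusion dependency* if each of $\alpha$ and $\beta$ is a single atom without repeated variables.

### 3.2 Conjunctive statements

Let $n$ be the maximal number of atoms in a disjunct of $Q$.

**Theorem 1.** *For a finite set $\mathcal S$ of conjunctive statements and a UCQ $Q$, the following are equivalent:*

1. $\mathcal S\models_{\rm fin}\mathsf{Compl}(Q)$;
2. $\mathcal S\models\mathsf{Compl}(Q)$;
3. *every disjunct of $Q$ has a successful derivation of length at most $n$.*

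*If they fail, there is a counterexample of at most triply exponential size.*

**Theorem 2.** *COMPLETENESS for conjunctive statements is NP-complete. It is NP-hard already for one premise $\mathsf{Compl}(V)$, with $V$ and $Q$ Boolean CQs.*

The work lies in the implication from (1) to (3). Fix a disjunct $q$, with $G$ and $\bar a$ as in Definition 4. Let $B$ be the set of constants in $\mathcal S$, $Q$ and $G$. In this subsection and the next, **all homomorphisms fix $B$**. A homomorphism of partial databases must preserve both ideal atoms and available atoms.

Let $w$ bound the number of atoms of the queries in $\mathcal S$. Let $k\ge1$ bound their numbers of answer variables and the arities of all relations. Put
$$N_j=n+(n-j)w\quad(0\le j\le n),\qquad N=N_0,\qquad L=N+1 .$$

A *model* is a finite partial database $(I,J)$ that satisfies $\mathcal S$ and has $G\subseteq J$. A *fragment* of it is a partial database $(I_X,J_X)$ with $I_X\subseteq I$ and $J_X\subseteq J$. The *rank* of a finite partial database is its number of available atoms, and its *size* is its number of ideal atoms.

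**Definition 5 (Faithful model).** A model is *$j$-faithful* if each of its fragments of rank at most $j$ and size at most $N_j$ maps homomorphically into the result of some derivation for $q$ of length at most $j$.

The pair $(G,G)$ is a model, because $\psi$ is a subquery of $\varphi$ in every statement. It is $0$-faithful, because its fragments of rank $0$ are contained in $D_0$. We shall turn a $j$-faithful model into a $(j+1)$-faithful one.

#### One round of patches

Let $M=(I,J)$ be a model. Call the elements of $B$ and the constants in $J$ *old*. Take one patch for each trigger in $M$, with pairwise disjoint sets of fresh constants, and let $F$ be their union. Put
$$M^+=(I\cup F,\;J\cup F).$$
Since $M$ satisfies $\mathcal S$, there is a map $r$ that fixes the old elements and sends every patch into $I$. This map folds the witnesses back.

**Lemma 2.** *Let $M$ be $j$-faithful, with $j<n$. Let $X$ be a partial database of rank at most $j+1$ and size at most $N_{j+1}$. Suppose that some homomorphism $X\to M^+$ sends an available atom of $X$ into $F$. Then $X$ maps homomorphically into the result of a derivation of length at most $j+1$.*

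*Proof.* Let $P$ be a patch that contains the image of this atom, and let $((\varphi,\psi),\bar b)$ be its trigger. Applying $r$ to the fresh constants of all other patches gives a homomorphism $h\colon X\to M+P$ that still sends the atom into $P$.

Choose a match $\mu$ of $\varphi$ in $J$ with answer $\bar b$, and let
$$Y=\bigl(h(I_X)\setminus P,\;\;(h(J_X)\setminus P)\cup\mu(\varphi)\bigr).$$
This is a fragment of $M$ of rank at most $j$ and size at most $N_{j+1}+w=N_j$. Hence there is a homomorphism $g$ from $Y$ into the result $D$ of a derivation of length at most $j$.

The match $g\circ\mu$ shows that $((\varphi,\psi),g(\bar b))$ is a trigger in $D$. Let $P'$ be its patch. Sending the fresh constants of $P$ to those of $P'$ extends $g$ to a homomorphism $Y+P\to D+P'$. Since $h$ maps $X$ into $Y+P$, the lemma follows. ∎

The pair $M^+$ need not be a model, because the fresh constants take part in new triggers. We want a model that locally looks like $M^+$. It will be built from two ingredients.

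#### Folding back gradually

Let $J^*\supseteq J\cup F$ be a finite instance such that $r$ extends to a homomorphism $J^*\to J$, also denoted $r$. In this subsection $J^*=J\cup F$; the extra generality is for Section 3.3. Call the elements of $J^*$ that are not old *new*.

For each new $e$, introduce distinct fresh copies $e[0],\dots,e[L-1]$, and put $e[L]=r(e)$. For each old $e$, put $e[i]=e$ for all $i$. The *level* of a fresh copy $e[i]$ is $i$. Old elements have level $L$.

**Definition 6 (Cylinder).** For $0\le i<L$, *storey $i$* consists of all atoms
$$R(e_1[i_1],\dots,e_m[i_m])\quad\text{with}\quad R(e_1,\dots,e_m)\in J^*\ \text{ and }\ i_1,\dots,i_m\in\{i,i+1\}.$$
The *cylinder* $Z$ is the union of the $L$ storeys. Its elements are the old elements and the fresh copies.

Note that $J\subseteq Z$. We write $F[0]\subseteq Z$ for the image of $F$ under $e\mapsto e[0]$.

**Lemma 3.** *The cylinder has the following properties.*

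1. *The map $e[i]\mapsto r(e)$ is a homomorphism $Z\to J$ that fixes the old elements.*
2. *Let $0\le\delta<L$. Let $\mu$ be a match in $Z$ of a CQ with constants in $B$, such that all answer variables have values of level at least $\delta$. Then some match agrees with $\mu$ on the answer variables and gives all other variables values of level at least $\delta+1$.*
3. *Every set of at most $N$ atoms of $Z$ maps into $J^*$ by a homomorphism that fixes the old elements and sends each $e[0]$ to $e$.*

*Proof.* (1) This follows from the definition, as $r$ is a homomorphism that fixes the old elements.

(2) Whenever a non-answer variable has as its value a fresh copy $e[i]$ with $i\le\delta$, change the value to $e[\delta+1]$. Consider an atom of the query whose image under $\mu$ is $R(e_1[i_1],\dots,e_m[i_m])$ in storey $i$.

If $i>\delta$, the image does not change. If $i\le\delta$, then all $i_l\le\delta+1$. We check that after the change each position $l$ can be written with index $\delta$ or $\delta+1$.

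- If $e_l$ is old, its index is irrelevant.
- If $e_l$ is new and $i_l=L$, then $i_l=\delta+1$ and the value is unchanged.
- Otherwise the value is a fresh copy, so the position holds a variable. For an answer variable, $i_l\ge\delta$ by assumption. For any other variable, the index is now $\delta+1$.

Thus the new image lies in storey $\delta$.

(3) Assign to each atom of the set one storey that contains it. Since $N<L$, some storey $s$ is assigned to no atom. Fix the old elements, and send a fresh copy $e[i]$ to $e$ if $i\le s$ and to $r(e)$ if $i>s$.

An atom assigned a storey below $s$ is sent to the atom $R(\bar e)\in J^*$ from which it arose. An atom assigned a storey above $s$ is sent to $R(r(\bar e))\in J$. ∎

Property (2) lets a witness be placed one level higher than the lowest element that requires it. So after $L$ generations, witnesses are old again. Property (3) says that a small query cannot exploit the return to old elements.

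#### Scheduling the folding

Each witness will start at level $0$ in one copy of the cylinder. A directed graph tells us which copy to use.

**Lemma 4.** *For all $k,\ell\ge1$ there is a finite nonempty directed graph such that:*

1. *for every set of at most $k$ vertices, some vertex has an edge to each of them;*
2. *there is no closed walk of length between $1$ and $\ell$.*

The existence of such graphs is due to Anbalagan et al. [1]. The Appendix gives a short construction. Let $T$ be such a graph for $\ell=nL$. Write $d(v,t)\in\mathbb N\cup\{\infty\}$ for the length of a shortest directed path from $v$ to $t$.

We now define $M'=(I',J')$. Its elements are the tuples $u=(v,(u_t)_{t\in T})$, where $v\in T$ is the *label* of $u$ and each $u_t$ is an element of $Z$, subject to
$$\operatorname{level}(u_t)\ \ge\ \min\{L,\,d(v,t)\}\qquad\text{for all }t\in T. \tag{$*$}$$
We fix any $v_0\in T$ and identify each $b\in B$ with $(v_0,(b)_{t\in T})$. For an atom $\alpha$ over these elements, let $\alpha_t$ be its projection to coordinate $t$.

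- An atom $\alpha$ belongs to $J'$ if $\alpha_t\in Z$ for all $t\in T$.
- An atom $\alpha\in J'$ belongs to $I'$ if there is $v\in T$ such that $\alpha_v\in F[0]$, and $\alpha_t\in I$ for all $t$ with $d(v,t)>L$. We call such a $v$ a *sponsor* of $\alpha$.

Each projection is a homomorphism $J'\to Z$, and $G\subseteq J'$.

**Lemma 5.** *$M'$ is a model.*

*Proof.* Let $(\varphi,\psi)\in\mathcal S$ and $\bar u\in\varphi(J')$. Choose $v\in T$ with an edge to the label of every element of $\bar u$. For each $t$, the projection $\bar u_t$ belongs to $\varphi(Z)$.

If $v'$ is one of these labels, then $d(v,t)\le1+d(v',t)$. So by $(*)$,
$$\text{every element of }\bar u_t\text{ has level at least }\min\{L,\,d(v,t)-1\}. \tag{$**$}$$
Moreover, $d(v',v)\ge nL\ge L$, since $T$ has no short closed walks. Hence $\bar u_v$ consists of old elements.

For each $t$ we choose a match $\nu_t$ of $\psi$ in $Z$ with answer $\bar u_t$.

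- *Case $t=v$.* By Lemma 3(1), $\bar u_v\in\varphi(J)$, so we have a trigger in $M$. Let $\nu_v$ map $\psi$ onto the copy of its patch in $F[0]$.
- *Case $d(v,t)>L$.* By $(**)$, $\bar u_t$ consists of old elements. As before, $\bar u_t\in\varphi(J)\subseteq\psi(I)$. Let $\nu_t$ be a match in $I$.
- *Case $1\le d(v,t)\le L$.* Since $\psi$ is a subquery of $\varphi$, we have $\bar u_t\in\psi(Z)$. Apply Lemma 3(2) with $\delta=d(v,t)-1$. It gives a match $\nu_t$ whose non-answer variables have values of level at least $d(v,t)$.

Send the answer variables of $\psi$ to $\bar u$, and every other variable $y$ to $(v,(\nu_t(y))_{t\in T})$. In all three cases the coordinates obey $(*)$, so these tuples are elements of $M'$. Every atom of $\psi$ is sent to an atom of $J'$ with sponsor $v$. Hence $\bar u\in\psi(I')$. ∎

**Lemma 6.** *Let $X$ be a fragment of $M'$ of rank between $1$ and $n$ and size at most $N$. Then some homomorphism $X\to(I\cup F,\,J^*)$ sends an available atom of $X$ into $F$.*

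*Proof.* Choose a sponsor for each available atom of $X$, and let $W$ be the set of chosen sponsors. Then $1\le|W|\le n$.

We claim that some $t\in W$ satisfies $d(v,t)>L$ for all $v\in W\setminus\{t\}$. Otherwise, every vertex of $W$ can be reached from another one by a path of length between $1$ and $L$. Following such paths backwards gives a closed walk of length between $1$ and $nL$, which is impossible.

Project $X$ to coordinate $t$. The available atoms with chosen sponsor $t$ go into $F[0]$, and there is at least one of them. The other available atoms go into $I$. All ideal atoms go into $Z$. Composing with the homomorphism of Lemma 3(3) gives the result. ∎

*Proof of Theorem 1.* Lemma 1 shows that (3) implies (2), and (2) clearly implies (1).

For the remaining implication, let $M$ be $j$-faithful with $j<n$. We claim that the model $M'$ is $(j+1)$-faithful. Let $X$ be a fragment of $M'$ of rank at most $j+1$ and size at most $N_{j+1}$.

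- If $X$ has rank $0$, a projection followed by the map of Lemma 3(1) sends it onto a fragment of $M$ of rank $0$ and no greater size. Now use the faithfulness of $M$.
- If $X$ has positive rank, apply Lemma 6 and then Lemma 2.

Starting from $(G,G)$, we thus obtain an $n$-faithful model $(\hat I,\hat J)$. Since $G\subseteq\hat J$, we have $\bar a\in Q(\hat J)$.

If (1) holds, then $\bar a\in Q(\hat I)$. The image of a witnessing match is a fragment of rank and size at most $n=N_n$. It maps into the result of a derivation of length at most $n$. The homomorphism fixes $\bar a$ and the constants of $Q$, so this derivation is successful. As $q$ was an arbitrary disjunct, (3) follows.

If (3) fails for $q$, the same argument shows that $(\hat I,\hat J)$ is a counterexample. Its size is estimated in the Appendix. ∎

*Proof of Theorem 2.* For each disjunct of $Q$, guess a derivation of length at most $n$, a match for each of its triggers, and a match showing that it is successful. This certificate has polynomial size and can be checked in polynomial time.

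For hardness, let $q_1,q_2$ be Boolean CQs with disjoint variables. We claim that $\mathsf{Compl}(q_1\wedge q_2)$ entails $\mathsf{Compl}(q_1)$ iff $q_1$ is contained in $q_2$.

Suppose containment holds and $(I,J)$ satisfies the premise. If $J\models q_1$, then $J\models q_1\wedge q_2$, and so $I\models q_1$. If containment fails, take $J$ that satisfies $q_1$ but not $q_2$. Then $(\emptyset,J)$ is a counterexample. Containment is NP-hard [5]. ∎

### 3.3 Inclusion dependencies

Let the input also contain a finite set $\Sigma$ of inclusion dependencies, and consider only partial databases whose ideal instance satisfies $\Sigma$. As with the ontologies of [7], the available instance need not satisfy the constraints.

A *constraint step* takes an ideal atom and a dependency that applies to it. It adds the required atom, with fresh constants in the existential positions, to the ideal instance only. A *$\Sigma$-extension* is the outcome of finitely many such steps. We now allow constraint steps in derivations, and do not count them in the length.

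**Theorem 3.** *With these conventions, conditions (1)–(3) of Theorem 1 are equivalent in the presence of inclusion dependencies. The entailment problem is PSpace-complete.*

*Proof.* The proofs of Lemmas 1 and 2 remain valid. Models must now have ideal instances that satisfy $\Sigma$.

We use Rosati's theorem [19]: if a Boolean UCQ holds in every finite instance that contains a finite instance $A$ and satisfies $\Sigma$, then it holds in some $\Sigma$-extension of $A$.

Let $C$ be a finite set that contains $B$ and the constants of $A$. Up to renaming, there are finitely many Boolean CQs with at most $N$ atoms and constants in $C$. Apply the theorem to the union of those that hold in no $\Sigma$-extension of $A$. We get a finite $A^\dagger\supseteq A$ that satisfies $\Sigma$ and has the following property:

(†) Any $N$ or fewer atoms of $A^\dagger$ map into a $\Sigma$-extension of $A$ by a homomorphism that fixes $C$.

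In particular, $(G^\dagger,G^\dagger)$ is a $0$-faithful model. It remains to adapt the passage from $M$ to $M'$.

*The choice of $J^*$.* Let $A=J\cup F$, and let $C$ consist of the old elements and the fresh constants of $F$. Take for $J^*$ the direct product $A^\dagger\times J$, identifying each $e\in C$ with $(e,r(e))$.

Then $J\cup F\subseteq J^*$, and the second projection is a homomorphism $J^*\to J$ that extends $r$. Products preserve inclusion dependencies, so $J^*$ satisfies $\Sigma$. Through the first projection, $J^*$ inherits (†). Build $Z$ and $M'$ from this $J^*$. Lemmas 3, 5 and 6 apply as stated, except that we must check that $J'$ satisfies $\Sigma$.

*The constraints hold.* First consider an atom of $Z$ in storey $i$, arising from $R(\bar e)\in J^*$, and a dependency that applies to it. Take an atom of $J^*$ that witnesses the dependency for $R(\bar e)$. Give its exported positions the indices they have in the original atom, and give the other positions index $i$. This is a witness in $Z$. So $Z$ satisfies $\Sigma$.

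Now let $\alpha\to\beta$ be in $\Sigma$ and $\bar u\in\alpha(J')$. Choose $v$ as in Lemma 5. For every $t$ we have $\bar u_t\in\beta(Z)$.

- If $t=v$ or $d(v,t)>L$, then $\bar u_t$ is old. Lemma 3(1) gives a match of $\beta$ with answer $\bar u_t$ that uses only old elements.
- Otherwise, $(**)$ and Lemma 3(2) give such a match whose non-answer variables have level at least $d(v,t)$.

Combining these matches under the label $v$ shows that $\bar u\in\beta(J')$.

*Faithfulness.* Fragments of rank $0$ are treated as before. Let $X$ have rank between $1$ and $j+1$ and size at most $N_{j+1}$. By Lemma 6 and (†), $X$ maps into a $\Sigma$-extension of $M^+$, with some available atom sent into $F$.

Every ideal atom of this extension descends, by a chain of constraint steps, from a single atom of $J\cup F$, which we call its *root*. Atoms of $J\cup F$ are their own roots. Replace each atom in the image of $X$ by its root. This gives $X^\circ\subseteq M^+$ of no greater rank or size, with an available atom in $F$, such that $X$ maps into a $\Sigma$-extension of $X^\circ$.

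By Lemma 2, $X^\circ$ maps into the result of a derivation of length at most $j+1$. Repeating the constraint steps there gives such a derivation for $X$. The equivalence now follows as in Theorem 1.

*Complexity.* Read a successful derivation of length at most $n$ backwards, recording the atoms that are still needed. Initially these are the at most $n$ atoms of the final match. Undoing a constraint step replaces at most one needed atom by its premise. Undoing a patch discards the atoms that it supplies and adds at most $w$ atoms.

Thus at most $N$ atoms are needed at any time. A nondeterministic machine can guess the derivation forwards and forget all other atoms, using polynomial space. Forgetting is sound, so Savitch's theorem gives the upper bound.

The reduction in Theorem 2 also works for containment under inclusion dependencies, which is PSpace-hard [4, 14]. ∎

### 3.4 Unions and Comparisons

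Our proof depends on witnesses being invisible to the premises once they are folded back. A union can force a witness of a different shape, and a comparison can tell a witness from the element onto which it folds. Either is enough for undecidability.

**Theorem 4.** *Finite and unrestricted entailment of $\mathsf{Compl}(Q)$, for a Boolean CQ $Q$, are undecidable if the premises are statements $\mathsf{Compl}(V)$ with $V$ ranging over any one of these classes:*

1. *unions of at most two CQs;*
2. *CQs with comparisons $x>0$ and $x\ge0$;*
3. *CQs with comparisons $x\neq0$.*

*Proof.* Implication of TGDs is undecidable over finite and over arbitrary instances [3, 13]. So the following question is undecidable in both settings. Given a finite set $\Theta$ of TGDs and Boolean CQs $p,g$ without constants, is there an instance that satisfies $\Theta$ and $p$ but not $g$? Indeed, to test whether $\Theta$ implies $\alpha(\bar x)\to\beta(\bar x)$, take a fresh relation $U$ and let
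$$p=\exists\bar x\,(U(\bar x)\wedge\alpha(\bar x)),\qquad g=\exists\bar x\,(U(\bar x)\wedge\beta(\bar x)).$$
Call such an instance *good*. We construct premises that have a counterexample exactly when a good instance exists. Both directions preserve finiteness.

(1) Let $Q=\exists z\,\mathit{Flag}(z)$ for a fresh relation $\mathit{Flag}$. Declare complete the queries
$$Q\vee p,\qquad Q\wedge g,\qquad (Q\wedge\alpha(\bar x))\vee\beta(\bar x)\quad\text{for each }\alpha\to\beta\text{ in }\Theta .$$
In a counterexample $(I,J)$, the query $Q$ holds in $J$ but not in $I$. The premises then give $I\models p$, $J\not\models g$, and $\alpha(I)\subseteq\alpha(J)\subseteq\beta(I)$. So $I$ is good. Conversely, if $A$ is good and has no $\mathit{Flag}$ atoms, then $(A,\,A\cup\{\mathit{Flag}(c)\})$ is a counterexample.

(2) We represent each fact by a *tag*. Use a unary relation $\hat R$ for each original relation $R$, binary relations $E_1,\dots,E_m$ where $m\ge1$ bounds all arities, and a unary relation $\mathit{Mark}$. The *code* of an atom $R(x_1,\dots,x_l)$ has its own existential tag variable $t$ and reads
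$$\hat R(t)\ \wedge\ \bigwedge_{i\le l}E_i(t,x_i)\ \wedge\ \bigwedge_{i\le l,\ i'\le m}E_{i'}(0,x_i).$$
For a CQ $\gamma$, let $\gamma^{?}$ be the conjunction of the codes of its atoms, with $t>0$ added for each tag. Let $\gamma^{!}$ be the same conjunction with $t\ge0\wedge\mathit{Mark}(t)$ added instead.

Let $H$ be the set of all atoms $\hat R(0)$ and $E_i(0,0)$, also read as a Boolean CQ. Put $Q=H\wedge\mathit{Mark}(0)$. Declare complete the queries
$$H,\qquad p^{!},\qquad g^{?}\wedge\mathit{Mark}(0),\qquad \alpha^{?}(\bar x)\wedge\beta^{!}(\bar x)\quad\text{for each }\alpha\to\beta\text{ in }\Theta .$$

Let $(I,J)$ be a counterexample. Then $H\subseteq I$ and $\mathit{Mark}(0)\in J\setminus I$. Let $A$ consist of the atoms whose code holds in $I$ with a positive tag. Since $\mathit{Mark}(0)\notin I$, every match of a query $\gamma^{!}$ in $I$ has positive tags, and so gives a match of $\gamma$ in $A$. We check that $A$ is good.

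- The query $p^{!}$ holds in $J$, with all variables sent to $0$. Hence it holds in $I$, and $A\models p$.
- The third query fails in $I$, hence in $J$. So $g^{?}$ fails in $I$, and $A\not\models g$.
- Let $\bar b\in\alpha(A)$. Then $\bar b\in\alpha^{?}(J)$. Also $\bar b\in\beta^{!}(J)$: send all tags and existential variables to $0$, and use the atoms $E_i(0,b)$ for $b$ in $\bar b$, which belong to the codes. Completeness gives $\bar b\in\beta^{!}(I)$, so $\bar b\in\beta(A)$.

Conversely, let $A$ be good, with its constants renamed to be negative. Give its atoms distinct positive tags. Let $I$ consist of $H$, the resulting codes, and $\mathit{Mark}(t)$ for all these tags $t$. Let $J=I\cup\{\mathit{Mark}(0)\}$.

For every $\gamma$ we have $\gamma^{?}(J)=\gamma^{?}(I)=\gamma(A)\subseteq\gamma^{!}(I)$. Hence the first two queries hold in both $I$ and $J$, and the third fails in both. The query for $\alpha\to\beta$ returns $\alpha(A)$ in both, because $\alpha(A)\subseteq\beta(A)$. Since $Q$ holds only in $J$, this is a counterexample.

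(3) Repeat the proof of (2), replacing $t>0$ by $t\neq0$, omitting $t\ge0$, and reading "positive tag" as "nonzero tag". ∎

## 4 Related Work

**Completeness Statements.** Partial databases and query completeness are due to Motro [16], and table completeness to Levy [15]. The closest work is that of Razniewski and Nutt [18]. They decide entailment from table completeness premises, which also handles query completeness premises without projection or under bag semantics. Such premises never require fresh witnesses. Theorem 1 handles projection under set semantics, where fresh witnesses are the source of both obstacles from the Introduction.

**Determinacy.** Views determine a query if any two databases with the same view answers have the same query answers [17]. This implies completeness entailment, and Section 2.1 shows that the converse fails. For CQs, determinacy is undecidable [9, 10]. Derivations resemble the two-copy chase used in those papers. There, witnesses are added to each of the two databases in turn, and need not map back into the database that receives them. The flag in Theorem 4(1) follows the use of switches in the undecidability proof for UCQ determinacy [17].

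**Closed Queries.** The proof of Lemma 1 in [7] preserves closed CQs by placing an unravelled model between the given database and a homomorphic image. Our map $r$ plays a similar role. That paper studies closed CQs over a given database, while its results that quantify over databases close only atomic queries. In its terminology, Theorem 2 gives the complexity of recognizing focusing solutions with closed and determined CQs, when the ontology is empty, no query is fixed, and the schema is unrestricted. Query containment with closed predicates has recently been studied through partially finite models [12].

**Finite Controllability.** Finite and unrestricted query entailment coincide for inclusion dependencies [19], guarded TGDs [2], and sticky TGDs [11]. Read as rules, conjunctive statements are in general neither guarded nor sticky. Theorem 1 is in the spirit of the conjecture in [8] that bounded derivation depth implies finite controllability, but does not rely on it. The cylinder is a discrete form of the mapping cylinder from topology. Choosing witnesses by means of a dominating vertex has a precedent in the use of paradoxical tournaments by Fiuk, Kieroński and Michielini [6]. What we add is the combination of cylinders and such graphs in a product.

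## 5 Discussion

Completeness entailment for conjunctive queries has the same complexity as their containment. Every valid entailment has a short derivation, and every invalid one has a finite counterexample. The algorithm never builds this counterexample, which is needed only to prove it correct. We do not know whether the triply exponential bound on its size can be improved.

Richer constraints call for further ideas. The cylinder does not preserve keys. It also fails for guarded rules, which can carry facts from its top level down to level $0$. We leave finite entailment under these constraints open, as well as the case where the available instance must itself satisfy the inclusion dependencies.

## A Missing Proofs of Section 3.2

*Proof of Lemma 4.* Take a set of $\kappa=1+k+\dots+k^\ell$ colours. A vertex is a tuple $(c,C_1,\dots,C_\ell)$, where $c$ is a colour and each $C_i$ is a set of at most $k^i$ colours with $c\notin C_i$. There is an edge from $(c,C_1,\dots,C_\ell)$ to $(c',C'_1,\dots,C'_\ell)$ if
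$$c'\in C_1\qquad\text{and}\qquad C'_i\subseteq C_{i+1}\ \text{ for all }1\le i<\ell .$$

Given at most $k$ vertices, let $C_1$ be the set of their colours. For $1\le i<\ell$, let $C_{i+1}$ be the union of their $i$-th sets. Then $|C_i|\le k^i$, so these sets together use fewer than $\kappa$ colours. Any unused colour $c$ completes them to a vertex with an edge to each given vertex. This proves (1).

By induction on $i\le\ell$, the last vertex of a walk of length $i\ge1$ has its colour in the $i$-th set of the first vertex. No vertex has its own colour in any of its sets. This proves (2). ∎

*Proof of the size bound in Theorem 1.* Let $s$ be the size of the input. The numbers $n$, $w$, $k$, $L$ and $\ell=nL$ are polynomial in $s$. The graph constructed above has at most $\kappa\,2^{\kappa\ell}$ vertices, where $\kappa\le(k+1)^\ell$. So $|T|$ is at most doubly exponential in $s$.

Suppose that $M$ has at most $m$ old elements, with $m\ge2$. It has at most $s\,m^k$ triggers, so $Z$ has at most $m^{\mathrm{poly}(s)}$ elements. Hence $M'$ has at most $|T|\cdot m^{\mathrm{poly}(s)\,|T|}$ elements.

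Each round therefore multiplies the bound on $\log m$ by at most a doubly exponential factor. After $n$ rounds this bound is still doubly exponential. The final model has at most triply exponentially many elements, and hence at most triply exponentially many atoms. ∎
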